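\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{thm-restate}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}

\title{Short Proofs for the Incremental\\ Prize-Collecting Steiner-Tree Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disser, Griesbach, Klimm, and Lutz showed that capacity scaling is
$\smash{\bigl((4\ell-1)\chi,\frac{2^{\ell+2}}{2^\ell-1}\bigr)}$-competitive
for the incremental prize-collecting Steiner-tree problem, where $\chi$ is the
eccentricity of the root and $\ell$ is any positive integer.
We give a short proof of this theorem. It replaces their density decomposition
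and recursive construction of a forest by a single depth-first search that
enters subtrees of smaller prize first.
The argument improves both parameters, to
$\smash{\bigl((3\ell-1)\chi,\frac{2^{\ell+2}-1}{2^\ell-1}\bigr)}$,
so that $(3\chi,8)$ becomes $(2\chi,7)$.
We also give a short, independent proof of their theorem that the
density-greedy algorithm is $(\chi,1)$-competitive on trees.
\end{abstract}

\section{Introduction}

A network that is built one link at a time should be profitable at every stage
of its construction. The incremental prize-collecting Steiner-tree problem of
Disser et al.~\cite{DGKL} makes this goal precise.
An instance consists of a connected undirected graph $G=(V,E)$ with
$E\neq\emptyset$, \emph{costs} $c(e)>0$ on the edges, \emph{prizes}
$p(v)\geq 0$ on the vertices, and a \emph{root} $r\in V$.
Costs and prizes extend to sets and subgraphs by summation.
A subtree of $G$ is \emph{rooted} if it contains~$r$.
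For a budget $B\geq 0$, let $\OPT(B)$ be a rooted subtree of largest prize among
those of cost at most $B$, and write
\[
   f(B)\coloneqq p(\OPT(B)).
\]
The function $f$ is non-decreasing.

An \emph{incremental solution} is a sequence of edges that reaches every vertex
of positive prize and whose prefixes all form rooted subtrees. For the sequence
computed by an algorithm, $\ALG(B)$ is the tree formed by the longest prefix of
cost at most $B$. The algorithm is \emph{$(\alpha,\mu)$-competitive} if, on
every instance,
\[
   f(B)\leq \mu\, p(\ALG(B+\alpha))\qquad\text{for all } B\geq 0.
\]
The slack $\alpha$ is measured in terms of the \emph{eccentricity} $\chi$ of the
root, i.e., the largest shortest-path distance from $r$ to a vertex of $G$.

\subsection{Our Results}

Disser et al.\ obtain two guarantees whose slack is a multiple of $\chi$, one
for trees and one for general graphs. We prove both from scratch, for the
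unchanged algorithms. The two proofs can be read independently.

We begin with the result for trees \cite[Theorem~1]{DGKL}.

\begin{restatable}{theorem}{thmtrees}\label{thm:trees}
On trees, the density-greedy algorithm has a polynomial-time implementation.
For every $\mu\geq 1$, it is $(\alpha,\mu)$-competitive on trees exactly when
$\alpha\geq\chi$.
\end{restatable}

The original proof shows that the subtrees chosen by the algorithm are nested
and are built consecutively, and then compares the algorithm and the optimum
with a piecewise linear function. In Section~\ref{sec:trees} we compare the two
solutions directly, using only the smallest density chosen so far.

Our main result concerns general graphs. By \cite[Theorem~6]{DGKL}, the
capacity-scaling algorithm is
$\smash{\bigl((4\ell-1)\chi,\frac{2^{\ell+2}}{2^\ell-1}\bigr)}$-competitive for
all $\ell\in\N=\{1,2,\dots\}$. Since competitiveness is preserved when $\alpha$
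or $\mu$ is increased, the following statement is stronger.

\begin{restatable}{theorem}{thmscaling}\label{thm:scaling}
For all $\ell\in\N$, the capacity-scaling algorithm is
$\smash{\bigl((3\ell-1)\chi,\frac{2^{\ell+2}-1}{2^\ell-1}\bigr)}$-competitive.
\end{restatable}

The difficulty is to limit how fast $f$ can grow. For this purpose, Disser et
al.\ find in any tree a forest with few components, at most a prescribed
fraction of the cost, and nearly the same fraction of the prize. They decompose
the tree into minimal subtrees of maximum density, bound the density of the
branches of such a subtree, and reduce the problem to one of these subtrees.
There they use an induction on the number of components, with an edge
orientation and a case distinction in each step.

We avoid all of these steps by bounding \emph{differences} of values of $f$
instead of ratios. We show that
\[
   (1-2^{-\ell})\bigl(f(x+y)-f(x)\bigr)\leq f(y+\ell\chi)
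   \qquad\text{for all } x,y\geq 0.
\]
No part of high density has to be found for this. We interrupt a depth-first
search of $\OPT(x+y)$ when its cost passes $x$, and connect $\ell$ of the
unexplored pieces to the root. Three applications of the inequality give
Theorem~\ref{thm:scaling}; see Section~\ref{sec:graphs}.

\subsection{Related Work}

The problem and the two guarantees that we reprove are due to Disser et
al.~\cite{DGKL}. Their paper also contains lower bounds for arbitrary algorithms
and guarantees in terms of the longest path from the root, which we do not
revisit. Their capacity-scaling algorithm follows the scaling approach of
Bernstein et al.~\cite{BDGH}, and we account for the cost of its phases as
in~\cite{DGKL}. The density-greedy algorithm comes from the work of Alpern and
Lidbetter~\cite{AL} on expanding search. Rules that prefer initial sets of
maximum density appeared earlier in scheduling (Horn~\cite{Horn};
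Sidney~\cite{Sidney}).

The traversal that we use is also known. With subtree sizes in place of prizes,
it is the light-first order used by Baumann et al.~\cite{Baumann}, and the
doubling property that we need is the one behind the heavy paths of Sleator and
Tarjan~\cite{ST}. Related ways of splitting a tree occur in fair division. Bei
and Suksompong~\cite{BS} showed that the loss in dividing a graph between two
agents decays exponentially in the number of connected pieces. Yuen and
Suksompong~\cite{YS} laid out a tree along a line so that the number of
connected pieces in any segment is bounded in terms of the height.

\section{The Density-Greedy Algorithm on Trees}\label{sec:trees}

In this section, $G$ is a tree. Every solution collects the prize of the root,
so we assume $p(r)=0$. We move the prize of each other vertex to the edge
joining it to its parent, and we identify subtrees with their edge sets.
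An \emph{augmentation} of a rooted subtree $A$ is a non-empty set
$S\subseteq E\setminus A$ such that $A\cup S$ is a rooted subtree. Its
\emph{density} is $p(S)/c(S)$, and its \emph{top edges} are those with no other
edge of $S$ above them.

Algorithm~\ref{alg:greedy} states the density-greedy algorithm in these terms;
the sets $S_i$ are the min-max subtrees of~\cite{AL,DGKL}. Each $S_i$ has only
one top edge. Otherwise it would split into smaller augmentations, one for each
top edge, and one of them would be at least as dense as $S_i$.

\begin{algorithm}[ht]
\caption{Density-greedy}\label{alg:greedy}
\begin{algorithmic}[1]
\State $A_0\gets\emptyset$
\For{$i=1,2,\dots$ as long as $p(A_{i-1})<p(G)$}
  \State $d_i\gets$ the largest density of an augmentation of $A_{i-1}$
  \State $S_i\gets$ an inclusion-wise minimal augmentation of $A_{i-1}$ of
         density $d_i$
  \State $e_i\gets$ the top edge of $S_i$
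  \State $A_i\gets A_{i-1}\cup\{e_i\}$
\EndFor
\State \Return $(e_1,e_2,\dots)$
\end{algorithmic}
\end{algorithm}

We first show that the algorithm completes $S_i$ before it turns to another part
of the tree.

\begin{lemma}\label{lem:complete}
Let $P$ be the path that starts at $r$ and ends with $e_m$. If $i<m$ and
$e_i\notin P$, then $S_i\subseteq A_{m-1}$.
\end{lemma}

\begin{proof}
Let $e_j$ be the first edge of $P$ outside $A_{i-1}$, so that $i<j\leq m$.
Since $e_j$ is the only top edge of $S_j$, the set $S_j$ is an augmentation of
$A_{i-1}$. Hence $d_j\leq d_i$.

Suppose that $S_i\not\subseteq A_{j-1}$. Then $S_i\cap A_{j-1}$, which contains
$e_i$, is an augmentation of $A_{i-1}$ and a proper subset of $S_i$. By
minimality, its density is less than $d_i$. The remainder $S_i\setminus A_{j-1}$
is therefore an augmentation of $A_{j-1}$ of density greater than
$d_i\geq d_j$, a contradiction.
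\end{proof}

This suffices to compare the algorithm with the optimum.

\thmtrees*

\begin{proof}
Fix $B\geq 0$ and let $O\coloneqq\OPT(B)$. We show that
$p(O)\leq p(\ALG(B+\chi))$. This is clear if the whole solution costs at most
$B+\chi$. Otherwise, $\ALG(B+\chi)=A_{m-1}$ for some $m$ with $c(A_m)>B+\chi$.
Let $P$ be the path that starts at $r$ and ends with $e_m$, choose $t\leq m$
with $d_t=\min\{d_1,\dots,d_m\}$, and set
\[
   R\coloneqq O\cap A_{t-1}
   \qquad\text{and}\qquad
   X\coloneqq A_m\setminus(P\cup R).
\]
These are disjoint subsets of $A_{m-1}$. As $c(P)\leq\chi$, we have
$c(X)>B-c(R)\geq c(O\setminus R)$.

If $e_i\in X$, then $S_i\subseteq X$: Lemma~\ref{lem:complete} gives
$S_i\subseteq A_{m-1}$, and the rooted subtree $P\cup R$ contains neither $e_i$
nor any edge below it. Now cover $X$ by repeatedly choosing the set $S_i$ of the
uncovered edge $e_i\in X$ of smallest index. The chosen sets are disjoint.
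Indeed, if a chosen set $S_h$ with $h<i$ met $S_i$, then the rooted subtree
$A_{h-1}\cup S_h$ would contain $e_i$, so $S_h$ would already have covered
$e_i$. Every chosen set has density at least $d_t$, and thus
$p(X)\geq d_t\,c(X)$. On the other hand, $O\setminus R$ is empty or an
augmentation of $A_{t-1}$. Therefore
\[
   p(O)\leq p(R)+d_t\,c(O\setminus R)\leq p(R)+d_t\,c(X)
       \leq p(R)+p(X)\leq p(A_{m-1}).
\]

For $\alpha<\chi$, we use the example from~\cite{DGKL}. Attach two edges to the
root, one with cost $\chi$ and prize $2\chi$, and one with cost and prize
$\varepsilon\in(0,\chi-\alpha)$. The algorithm starts with the former, so
$p(\ALG(\varepsilon+\alpha))=0<f(\varepsilon)$.

Finally, it is known that densest rooted subtrees of a tree can be found in
polynomial time~\cite{AL,HLM}; we include a standard argument. Take a variable
$z_e\geq 0$ for each $e\notin A_{i-1}$, and maximize $\sum_e p(e)z_e$ subject to
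$\sum_e c(e)z_e=1$ and $z_e\leq z_{e'}$ whenever $e$ is below $e'$. The scaled
indicator vector of any augmentation is feasible, and the value of any feasible
$z$ is a convex combination of the densities of the augmentations
$\{e:z_e\geq\tau\}$ with $0<\tau\leq\max_e z_e$. So the optimum of this linear
program is $d_i$, and the support of every optimal solution has density $d_i$.
To obtain a minimal support, go through the edges once and fix $z_e=0$ whenever
the value $d_i$ remains attainable.
\end{proof}

\section{The Capacity-Scaling Algorithm on General Graphs}\label{sec:graphs}

In this section, $G$ is an arbitrary connected graph, and the prizes are on the
vertices. The capacity-scaling algorithm builds optimum trees for the budgets
$\chi,2\chi,4\chi,\dots$ one after another (cf.~Algorithm~\ref{alg:scaling}).
The order of the edges within a phase plays no role in our analysis. We only use
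that phase $i$ costs at most $2^i\chi$ and that all prizes of $T_i$ have been
collected when it ends.

\begin{algorithm}[ht]
\caption{Capacity scaling}\label{alg:scaling}
\begin{algorithmic}[1]
\State $\pi\gets()$
\For{$i=0,1,\dots$ as long as $\pi$ misses a vertex of positive prize}
  \State $T_i\gets\OPT(2^i\chi)$
  \For{each edge $e$ output by Algorithm~\ref{alg:greedy} on $T_i$, in order}
     \State append $e$ to $\pi$, unless it is already in $\pi$ or closes a cycle
  \EndFor
\EndFor
\State \Return $\pi$
\end{algorithmic}
\end{algorithm}

The analysis rests on one lemma, which bounds the gain from additional budget.

\begin{lemma}\label{lem:increment}
For all $x,y\geq 0$ and $\ell\in\N$, we have
$(1-2^{-\ell})\bigl(f(x+y)-f(x)\bigr)\leq f(y+\ell\chi)$.
\end{lemma}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.2pt}]\small
  \draw[gray,dashed] (0,3)--(0,0);
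  \draw[gray,dashed] (0,3)--(-1.9,2.5);
  \draw[gray,dashed] (-1.9,2.5)--(-2.3,1.7)--(-1.5,1.7)--cycle;
  \draw[gray,dashed] (0,2)--(-1.1,1.4);
  \draw[gray,dashed] (-1.1,1.4)--(-1.4,0.8)--(-0.8,0.8)--cycle;
  \draw[thick,fill=blue!12] (0,0)--(-0.4,-0.8)--(0.4,-0.8)--cycle;
  \draw[thick] (0,1)--(1.3,0.4);
  \draw[thick,fill=blue!12] (1.3,0.4)--(0.7,-0.8)--(1.9,-0.8)--cycle;
  \draw[thick] (0,3)--(3.4,1.7);
  \draw[thick,fill=blue!12] (3.4,1.7)--(2.3,-0.8)--(4.5,-0.8)--cycle;
  \node[dot,label=above:{$v_3=r$}] at (0,3) {};
  \node[dot,label=right:{$v_2$}] at (0,2) {};
  \node[dot,label=left:{$v_1$}] at (0,1) {};
  \node[dot,label=left:{$v_0$}] at (0,0) {};
  \node at (0,-1.1) {$K_0$};
  \node at (1.3,-1.1) {$K_1$};
  \node at (3.4,-1.1) {$K_3$};
\end{tikzpicture}
\caption{The search has paid for the dashed edges when it reaches $v_0$. Each
piece holds at least as much of the prize of $U$ as all lower pieces together.
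Here $K_2$ is a single vertex and is discarded.}
\label{fig:pieces}
\end{figure}

\begin{proof}
Let $T\coloneqq\OPT(x+y)$. We may assume that $c(T)>x$, as otherwise
$f(x+y)=f(x)$. For a vertex $u$ of $T$, let $T_u$ be the subtree formed by $u$
and its descendants. Explore $T$ by depth-first search from $r$, visiting the
children $u$ of each vertex in non-decreasing order of $p(T_u)$, and pay for
each edge when it is first traversed. Let $v_0$ be the vertex whose discovery
raises the total payment above $x$, and let $U$ consist of $v_0$ and all
vertices discovered later. The vertices discovered before $v_0$ span a rooted
subtree of cost at most $x$, so
\begin{equation}\label{eq:rest}
   p(U)\geq f(x+y)-f(x).
\end{equation}

Let $v_0,v_1,\dots,v_m=r$ be the path in $T$ from $v_0$ to the root. Define the
\emph{piece} $K_0\coloneqq T_{v_0}$. For $i\geq 1$, let the piece $K_i$ be the
subtree of $T$ induced by $v_i$ and the trees $T_u$ of all children $u$ of $v_i$
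that are visited after $v_{i-1}$ (see Figure~\ref{fig:pieces}). The pieces are
disjoint and cover $U$, so the numbers $w_i\coloneqq p(U\cap K_i)$ sum to
$p(U)$. All edges of the pieces are paid for after the discovery of $v_0$, so
their total cost is less than $y$.

Discard each piece $K_i$ with $i\geq 1$ that consists of $v_i$ alone; it has
$w_i=0$. Every other piece $K_i$ with $i\geq 1$ contains the tree $T_u$ of a
later sibling $u$ of $v_{i-1}$, and all vertices of $T_u$ are in $U$. Since
$K_0,\dots,K_{i-1}$ lie in $T_{v_{i-1}}$, the order of the search gives
\begin{equation}\label{eq:halving}
   w_i\geq p(T_u)\geq p(T_{v_{i-1}})\geq w_0+\dots+w_{i-1}.
\end{equation}
Select the remaining pieces by decreasing index, until $\ell$ are selected or
none is left. By~\eqref{eq:halving}, each selection collects at least half of
the prize of $U$ that is still uncollected. Hence the selected pieces have prize
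at least $(1-2^{-\ell})\,p(U)$. Joining each of them to $r$ by a shortest path
in $G$ yields a connected subgraph of cost at most $y+\ell\chi$. A spanning tree
of this subgraph shows that $f(y+\ell\chi)\geq(1-2^{-\ell})\,p(U)$, and the
claim follows from~\eqref{eq:rest}.
\end{proof}

The main result follows by applying the lemma three times.

\thmscaling*

\begin{proof}
Fix $B\geq 0$. Since $B+3\ell\chi\geq 2\chi$, there is an integer $k\geq 0$ such
that $L\coloneqq 2^k\chi$ satisfies
\[
   2L\leq B+3\ell\chi<4L.
\]
Phases $0,\dots,k$ together cost at most $2L-\chi\leq B+(3\ell-1)\chi$. Within
this budget, the algorithm thus either completes phase $k$ or stops earlier with
all prizes of $G$. In both cases,
\[
   p\bigl(\ALG(B+(3\ell-1)\chi)\bigr)\geq f(L).
\]
If $B\leq L$, we are done. Otherwise, $y\coloneqq(B-L)/3$ is positive and
satisfies $y+\ell\chi<L$. Lemma~\ref{lem:increment} for $x=L$, $x=L+y$, and
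$x=L+2y$ yields
\[
   f(B)=f(L+3y)
   \leq f(L)+\frac{3\,f(y+\ell\chi)}{1-2^{-\ell}}
   \leq\Bigl(1+\frac{3}{1-2^{-\ell}}\Bigr)f(L)
   =\frac{2^{\ell+2}-1}{2^\ell-1}\,f(L). \qedhere
\]
\end{proof}

\end{document}
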